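\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ht}{\tilde{H}}
\DeclareMathOperator{\supp}{supp}

\title{A homological Colorful Helly Theorem for $d$-Leray complexes and a conjecture of Kim and Lew}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Lew proved a matroidal ``semi-intersecting'' Colorful Helly Theorem for $d$-collapsible complexes, whose hypothesis concerns sets of $d+m$ vertices. For $d$-Leray complexes they obtained part of the conclusion from a stronger hypothesis, and conjectured that the original hypothesis suffices for this part.

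We prove the full conclusion for $d$-Leray complexes under a homological condition that is weaker than their Leray hypothesis. Moreover, the simplex we find may be required to contain any given independent simplex. In this form the homological condition is best possible, and the original hypothesis gives the same statement with an additive loss of $d(m-2)$, which is sharp.

We also disprove the conjecture. It holds for $d=1$ and for $m\leq 2$, and we show that it fails for all but finitely many of the other pairs $(d,m)$. For large $d$ and $m\geq \ln d$, the conjectured bound can be exceeded by a factor of order $\sqrt{d}/\ln d$.
\end{abstract}

\section{Introduction}

Let $X$ be a simplicial complex on a finite set $V$. Throughout, homology is reduced, with coefficients in a fixed ring $\Bbbk$ that is either $\ZZ$ or a field. The complex $X$ is \emph{$d$-Leray} if $\Ht_j(X[W])=0$ for every induced subcomplex $X[W]$ and every $j\geq d$. It is \emph{$d$-collapsible} if it can be erased completely by repeatedly choosing a simplex of size at most $d$ that lies in only one maximal simplex, and deleting all the simplices that contain it. By a theorem of Wegner \cite{Weg}, the nerve of a finite family of convex sets in $\Rea^d$ is $d$-collapsible, and $d$-collapsible complexes are $d$-Leray. It is therefore natural to ask which Helly-type theorems hold for these two classes. A basic example is the following.

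\begin{theorem}[Lov\'asz; see \cite{Bar}]\label{thm:lovasz}
Let $\mathcal{C}_1,\ldots,\mathcal{C}_{d+1}$ be finite families of convex sets in $\Rea^d$. If $C_1\cap\cdots\cap C_{d+1}\neq\emptyset$ for all $C_1\in\mathcal{C}_1,\ldots,C_{d+1}\in \mathcal{C}_{d+1}$, then the members of some $\mathcal{C}_i$ have a common point.
\end{theorem}

Kalai and Meshulam \cite{KM} extended Theorem \ref{thm:lovasz} to both classes, with a matroid in place of the coloring. Kim and Lew \cite{KL} unified their theorems with the variants of Theorem \ref{thm:lovasz} due to Arocha et al.\ \cite{ABBFM} and to Montejano and Karasev \cite{MK}. In all the statements of this section, $M$ is a matroid of rank $r$ on $V$, its rank function is $\rho$, and $d,m,k$ are integers with
\begin{equation}\label{eq:params}
 1\leq d<r,\qquad 1\leq m\leq k\leq \min\{m+d,r\},\qquad |V|\geq d+m.
\end{equation}
Consider the following conditions on a set $U\subset V$ of size $d+m$.
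\begin{itemize}
\item[(S)] Every $d$-element subset of $U$ is contained in a simplex of $X[U]$ of size $d+1$.
\item[(C)] For every $A\subset U$ with $|A|=d+1$ and $A\notin X$, there is a vertex $v\in U\setminus A$ such that $\sigma\cup\{v\}\in X$ for all $\sigma\subsetneq A$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.6]{KL}}]\label{thm:KLcoll}
If $X$ is $d$-collapsible and \textup{(S)} holds whenever $|U|=d+m$ and $\rho(U)\geq k$, then some $\tau\in X$ satisfies $\rho(\tau)\geq r+1-m$ and $\rho(V\setminus\tau)\leq k-1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{KL}}]\label{thm:KLleray}
If $X$ is $d$-Leray and \textup{(C)} holds whenever $|U|=d+m$ and $\rho(U)\geq k$, then some $\tau\in X$ satisfies $\rho(V\setminus\tau)\leq k-1$.
\end{theorem}

Theorem \ref{thm:KLleray} needs a stronger local condition than Theorem \ref{thm:KLcoll}, and it gives no bound on $\rho(\tau)$. Kim and Lew proposed that the first of these differences can be removed.

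\begin{conjecture}[{\cite[Conjecture 7.1]{KL}}]\label{conj}
Theorem \ref{thm:KLleray} remains true with \textup{(S)} in place of \textup{(C)}.
\end{conjecture}

More recently, Rao \cite{Rao} proved a ``dimensional'' refinement of Theorem \ref{thm:KLleray} for $m=1$ and for $k\geq m+d-1$, still under (C), and showed that this refinement fails in general. Blagojevi\'c, Karasev and Zsigri \cite{BKZ} and Sober\'on \cite{Sob} extended the Kalai--Meshulam method from matroids to more general complexes.

Our first result is based on a third condition:
\begin{itemize}
\item[(H)] All $d$-element subsets of $U$ belong to $X$, and $\Ht_{d-1}(X[U])=0$.
\end{itemize}
Equivalently, for every $A\subset U$ of size $d+1$, the cycle $\partial A$ is the boundary of a chain of $X[U]$. Condition (C) requires this chain to be $A$ itself or a cone, and any such chain must cover each $d$-element subset of $A$. Hence
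\[
 \mathrm{(C)}\implies\mathrm{(H)}\implies\mathrm{(S)}.
\]

\begin{remark}
The three conditions coincide for $m\leq 2$. For $m=3$, consider the graph on $U$ whose edges are the pairs $e$ with $U\setminus e\notin X$. Then (C) says that this graph is a disjoint union of stars, (H) says that it is a forest (by Alexander duality), and (S) says that it has no triangle.
\end{remark}

\begin{theorem}\label{thm:main}
Let $X$ be $d$-Leray, and assume that \textup{(H)} holds whenever $|U|=d+m$ and $\rho(U)\geq k$. Then, for every basis $B$ of $M$ and every $\sigma\in X[B]$, there is a simplex $\tau\in X$ with
\[
 \sigma\subset\tau,\qquad |B\setminus\tau|\leq m-1,\qquad \rho(V\setminus\tau)\leq k-1.
\]
In particular, $\rho(\tau)\geq r+1-m$.
\end{theorem}

Thus the hypothesis of Theorem \ref{thm:KLleray} can be weakened, while its conclusion becomes stronger than that of Theorem \ref{thm:KLcoll}. Among conditions that are preserved by adding simplices, (H) is the weakest one for which this can be done:

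\begin{proposition}\label{prop:optimal}
Let $\Bbbk$ be a field, and let $Z$ be any $d$-Leray complex on $d+m$ vertices that violates \textup{(H)}. There are a $d$-Leray complex $X$ and a partition matroid of rank $r=k=d+m$ such that $X[U]$ contains a copy of $Z$ for every basis $U$, and the conclusion of Theorem \ref{thm:main} fails.
\end{proposition}

Under condition (S) we obtain the following.

\begin{theorem}\label{thm:loss}
Let $m\geq 2$. Let $X$ be $d$-Leray, and assume that \textup{(S)} holds whenever $|U|=d+m$ and $\rho(U)\geq k$. Then, for every basis $B$ of $M$ and every $\sigma\in X[B]$, there is a simplex $\tau\in X$ with
\[
 \sigma\subset\tau,\qquad |B\setminus\tau|\leq m-1+d(m-2),\qquad \rho(V\setminus\tau)\leq k-1+d(m-2).
\]
For all $d\geq 1$, $m\geq 3$ and $k=m+d$, the last bound cannot be lowered.
\end{theorem}

The sharpness in Theorem \ref{thm:loss} relies on the freedom to prescribe $\sigma$, so it does not decide Conjecture \ref{conj}. However, the conjecture is false. The six-vertex triangulation of the projective plane is $2$-Leray over $\ZZ$ and over fields of characteristic other than $2$. Each pair of its vertices lies in two of the four possible triangles, so (S) holds for $d=2$ and $m=3$. Every simplex misses at least three vertices, which contradicts the conjecture for $k=3$ and the free matroid.

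The next theorem shows that the failure is neither confined to small parameters nor caused by torsion, and that it can be large.

\begin{theorem}\label{thm:counter}
There are absolute constants $\beta>0$ and $d_0$ for which the following complexes exist. Each of them is $d$-Leray over $\ZZ$ and over every field.
\begin{enumerate}[\upshape(i)]
\item For $d\geq d_0$ and $m\geq 3$: a complex in which every set of $d+m$ vertices satisfies \textup{(S)}, and every simplex $\tau$ satisfies
\[
 |V\setminus\tau|\geq \beta m\,\frac{d^{\frac12-\frac{1}{2m-2}}}{\ln d}.
\]
\item For every $d\geq 2$ and all sufficiently large $m$: a complex in which every set of $d+m$ vertices satisfies \textup{(S)}, and every simplex $\tau$ satisfies $|V\setminus\tau|\geq(1+\varepsilon_d)m$. Here $\varepsilon_d>0$ depends only on $d$.
\item For $d\geq d_0$ and $3\leq m\leq d^{3/4}$: a complex whose vertex set consists of $d+m$ color classes of size two, in which every set with one vertex of each color satisfies \textup{(S)}, and no color class is a simplex.
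\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:range}
Conjecture \ref{conj} is true if $d=1$ or $m\leq 2$. For all but finitely many other pairs $(d,m)$, it is false both for $k=m$ and for $k=m+d$.
\end{corollary}

When no simplex is prescribed, we do not determine the exact order of the loss. For large $d$ and $m\geq\ln d$, our results place its maximum over $k$ between the orders $m\sqrt d/\ln d$ and $md$.

Section \ref{sec:prelim} collects the background we need. In Section \ref{sec:extension} we prove a general lemma on extending simplices. We apply it in Section \ref{sec:main} to obtain Theorems \ref{thm:main} and \ref{thm:loss}, and then prove Proposition \ref{prop:optimal}. In Section \ref{sec:cycles} we count minimal cycles in the simplex and in the cross-polytope. This count is used in Section \ref{sec:counter}, where Theorem \ref{thm:counter} and Corollary \ref{cor:range} are proved. Section \ref{sec:conclusion} discusses the remaining gap.

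\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

A \emph{$j$-simplex} is a simplex of size $j+1$. We write $\tilde C_*(X)$ for the augmented chain complex of $X$, in which the empty set has degree $-1$. For a chain $z$, we denote by $|z|$ the size of its support. A non-zero $j$-cycle satisfies $|z|\geq j+2$. If a vertex $v$ does not occur in $z$, then the cone $v*z$ satisfies $\partial(v*z)=z-v*\partial z$.

The order complex of a poset $P$ is denoted by $\Delta(P)$. If $P$ is a family of sets, and some $W_0\in P$ satisfies $W\cup W_0\in P$ for all $W\in P$, then $\Delta(P)$ is contractible (see \cite[Section 10]{Bjo95}).

For a complex $Y$ on $V$ and $b\geq1$, the \emph{blow-up} $Y\langle b\rangle$ is the complex on $V\times[b]$ consisting of the sets whose projection to $V$ belongs to $Y$.

\begin{lemma}\label{lem:blowup}
\begin{enumerate}[\upshape(a)]
\item The projection maps each induced subcomplex of $Y\langle b\rangle$ to an induced subcomplex of $Y$ by a homotopy equivalence. In particular, if $Y$ is $d$-Leray then so is $Y\langle b\rangle$.
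\item Suppose that $Y$ has $d+1+c$ vertices and dimension at most $d$, and that every $d$-element set belongs to $Y$ and lies in at most $\ell$ non-simplices of size $d+1$. If $b\ell\leq m-1$, then every set of $d+m$ vertices of $Y\langle b\rangle$ satisfies \textup{(S)}, and every simplex of $Y\langle b\rangle$ misses at least $bc$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choosing one preimage for each vertex gives a section of the projection. The projection followed by this section is contiguous to the identity.

(b) Let $\sigma\subset V\times[b]$ have size $d$. If its projection has size less than $d$, then adding any vertex to $\sigma$ gives a simplex. Otherwise, at most $b\ell\leq m-1$ vertices fail to do so. This gives (S). The projection of a simplex misses at least $c$ elements of $V$, which gives the second claim.
\end{proof}

\subsection{Matroids}

We identify a matroid with the complex of its independent sets. A matroid of rank $n$ has trivial homology in degrees $j\leq n-2$, since it is shellable \cite{Bjo92}. The \emph{free matroid} on $V$ is $2^V$. Given a partition of $V$ into color classes, a set is \emph{rainbow} if it has at most one vertex of each color. The rainbow sets form the \emph{partition matroid}.

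\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{KL}}]\label{lem:tolerance}
Let $M$ be a matroid of rank $r$ on $V$ with rank function $\rho$, and let $0\leq t\leq r$. Then $M^t=\{\sigma\subset V:\rho(\sigma)\geq|\sigma|-t\}$ is a matroid, and its rank function is $\rho^t(W)=\min\{|W|,\rho(W)+t\}$.
\end{lemma}

\subsection{The Local Lemma}

\begin{lemma}[Lov\'asz Local Lemma; see {\cite[Lemma 5.1.1]{AS}}]\label{lem:LLL}
Let $\mathcal{E}_1,\ldots,\mathcal{E}_n$ be events, each determined by a subset of a family of independent random variables. Write $i\sim j$ if $i\neq j$ and the two subsets meet. Suppose that there are $x_1,\ldots,x_n\in[0,1)$ with $\Pr(\mathcal{E}_i)\leq x_i\prod_{j\sim i}(1-x_j)$ for all $i$. Then, with positive probability, none of the events occurs.
\end{lemma}

\section{Extending a prescribed simplex}\label{sec:extension}

The following lemma is our main topological tool. For $\sigma=\emptyset$ it is close to the criterion of Kalai and Meshulam \cite{KM} and to its extensions in \cite{BKZ,Sob}. In particular, upward closed families on which a subcomplex is highly connected appear in Sober\'on's selection structures \cite{Sob}. For related results that assume only a few vanishing homology groups, see Meunier and Montejano \cite{MM}. The two features we need are that $\sigma$ is arbitrary, and that little is required of small sets $W$.

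\begin{lemma}\label{lem:extension}
Let $N\subset X$ be simplicial complexes on $V$. Let $\cU$ be an upward closed family of subsets of $V$, all of size at least $k$. Assume that, for every $W\in\cU$,
\begin{enumerate}[\upshape(i)]
\item $\Ht_j(X[W])=0$ for all $j\geq d$, and
\item $\Ht_j(N[W])=0$ for all $j<\min\{d,|W|-k\}$.
\end{enumerate}
Then every $\sigma\in N$ is contained in a simplex $\tau\in X$ with $V\setminus\tau\notin\cU$.
\end{lemma}

\begin{proof}
Suppose that $V\setminus\tau\in\cU$ for every $\tau\in X$ containing $\sigma$. We attach chain complexes to $N$ and to $X$, and compute the map between them in two ways.

Let $P=\{W\in\cU:W\cap\sigma=\emptyset\}$. This poset has the maximum $V\setminus\sigma$, so $\Delta(P)$ is contractible. Let $Q$ be the tensor product of the unreduced cochain complex of $\Delta(P)$ and the augmented cochain complex of the simplex $2^\sigma$. It has a basis of pairs $\lambda=(\gamma,S)$, where $\gamma$ is a non-empty chain in $P$ and $S\subset\sigma$. Put
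\[
 n(\lambda)=|\gamma|-1+|S|,\qquad W(\lambda)=(\max\gamma)\cup S\in\cU.
\]
The smallest member of $\gamma$ has size at least $k$, and $\max\gamma$ is disjoint from $S$. Hence
\begin{equation}\label{eq:size}
 |W(\lambda)|\geq k+n(\lambda).
\end{equation}
The differential of $Q$ has the form $\delta\lambda=\sum\epsilon(\lambda,\lambda')\lambda'$, where $\lambda'$ is obtained by adding one element to $\gamma$ or to $S$. For such $\lambda'$ we have $n(\lambda')=n(\lambda)+1$ and $W(\lambda)\subset W(\lambda')$.

For a functor $F$ from the poset $\cU$ to chain complexes, define a chain complex $T(F)$ by
\[
 T(F)_i=\bigoplus_\lambda\ \lambda\otimes F(W(\lambda))_{i+n(\lambda)},
\]
with differential
\[
 \lambda\otimes x\ \longmapsto\ (-1)^{n(\lambda)}\lambda\otimes\partial x+\sum_{\lambda'}\epsilon(\lambda,\lambda')\,\lambda'\otimes x.
\]
In the last sum, $x$ stands for its image in $F(W(\lambda'))$. The construction is functorial and preserves short exact sequences. Filtering by $n(\lambda)$, we see that
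\begin{equation}\label{eq:vanish}
 H_{i+n(\lambda)}\bigl(F(W(\lambda))\bigr)=0\ \text{ for all }\lambda\quad\implies\quad H_i(T(F))=0.
\end{equation}
For $K\in\{N,X\}$, let $F_K(W)=\tilde C_*(K[W])$. The inclusion $N\subset X$ induces a map
\[
 \iota:H_{-1}(T(F_N))\to H_{-1}(T(F_X)).
\]

\emph{Step 1: $\iota\neq0$.} The complex $T(F_K)$ has a basis of elements $\lambda\otimes\tau$ with $\tau\in K$ and $\tau\subset W(\lambda)$. Filter it by $|\tau|$. The associated graded complex is $\bigoplus_{\tau\in K}Q_\tau$, where $Q_\tau\subset Q$ is spanned by the $\lambda$ with $\tau\subset W(\lambda)$, and $\lambda$ is placed in degree $|\tau|-1-n(\lambda)$. We have $Q_\tau=Q'_\tau\otimes Q''_\tau$, where $Q'_\tau$ is spanned by the chains $\gamma$ with $\tau\setminus\sigma\subset\max\gamma$, and $Q''_\tau$ by the sets $S$ with $\tau\cap\sigma\subset S\subset\sigma$. Both factors are bounded complexes of free modules, so $Q_\tau$ is acyclic if one of them is. There are three cases.
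\begin{itemize}
\item If $\sigma\not\subset\tau$, then $Q''_\tau$ is a shift of the augmented cochain complex of the non-empty simplex $\sigma\setminus\tau$. So it is acyclic.
\item If $\sigma\subsetneq\tau$, then $Q'_\tau$ is the relative cochain complex of $(\Delta(P),\Delta(P_\tau))$, where $P_\tau=\{W\in P:\tau\setminus\sigma\not\subset W\}$. By our assumption, $V\setminus\tau\in P_\tau$. Also $W\cup(V\setminus\tau)\in P_\tau$ for all $W\in P_\tau$. So $\Delta(P_\tau)$ is contractible, and $Q'_\tau$ is acyclic.
\item If $\tau=\sigma$, then $Q'_\tau$ is the whole cochain complex of $\Delta(P)$, and $Q''_\tau$ is spanned by $S=\sigma$. So the homology of $Q_\sigma$ is one copy of $\Bbbk$, in degree $-1$.
\end{itemize}
Since $\sigma\in N$, it follows that $H_{-1}(T(F_N))\cong\Bbbk$ and that $T(F_X)/T(F_N)$ is acyclic. Thus $\iota$ is an isomorphism of non-zero modules.

\emph{Step 2: $\iota=0$.} Let $F'_K(W)\subset F_K(W)$ be the subcomplex consisting of all chains in degrees above $d$, the cycles in degree $d$, and zero in lower degrees. By (i), each $F'_X(W)$ is acyclic. So $T(F'_X)$ is acyclic, by \eqref{eq:vanish}.

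The homology of $F_N(W)/F'_N(W)$ in degree $j$ is $\Ht_j(N[W])$ if $j<d$, and zero otherwise. By \eqref{eq:size} and (ii), it vanishes when $W=W(\lambda)$ and $j=n(\lambda)-1$. So \eqref{eq:vanish} gives $H_{-1}(T(F_N/F'_N))=0$. Therefore $H_{-1}(T(F'_N))\to H_{-1}(T(F_N))$ is surjective. Its composition with $\iota$ factors through $H_{-1}(T(F'_X))=0$. Hence $\iota=0$, contradicting Step 1.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:loss}}\label{sec:main}

\subsection{The upper bounds}

Both bounds follow from the next statement, in which we assume neither $k\leq r$ nor $|V|\geq d+m$. Observe that, for $t=d+m-k$, a set $U$ of size $d+m$ belongs to $M^t$ if and only if $\rho(U)\geq k$.

\begin{proposition}\label{prop:general}
Let $d\geq1$, $1\leq m\leq k\leq m+d$ and $t=d+m-k$. Let $X$ be a $d$-Leray complex and $M$ a matroid of rank at least $d+1$, both on $V$. Assume that
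\begin{enumerate}[\upshape(a)]
\item every set in $M^t$ of size at most $d$ belongs to $X$, and
\item $\Ht_{d-1}(X[U])=0$ for every $U\in M^t$ of size $d+m$.
\end{enumerate}
Then, for every basis $B$ of $M$ and every $\sigma\in X[B]$, there is a simplex $\tau\in X$ with $\sigma\subset\tau$, $|B\setminus\tau|\leq m-1$ and $\rho(V\setminus\tau)\leq k-1$.
\end{proposition}

\begin{proof}
Let $N=X\cap M^t$. Let $W$ be a non-empty set such that $W\subset B$ or $\rho(W)\geq k$. We claim that
\begin{equation}\label{eq:claim}
 \Ht_j(N[W])=0\quad\text{for } j\leq d-2,\text{ and also for } j=d-1\text{ if }|W|\geq d+m.
\end{equation}
By Lemma \ref{lem:tolerance}, $\rho^t(W)\geq\min\{|W|,d+m\}$. So $M^t[W]$ is either a non-empty simplex or a matroid of rank at least $d+1$. In both cases its homology vanishes in degrees at most $d-1$. By (a), the complexes $N[W]$ and $M^t[W]$ have the same $(d-1)$-skeleton. This proves \eqref{eq:claim} for $j\leq d-2$.

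It also shows that the $(d-1)$-cycles of $N[W]$ are generated by the cycles $\partial A$ with $A\in M^t[W]$ and $|A|=d+1$. If $|W|\geq d+m$, then $\rho^t(W)\geq d+m$, so each such $A$ lies in some $U\in M^t[W]$ of size $d+m$. By (b), $\partial A$ is a boundary in $X[U]=N[U]$. This completes the proof of \eqref{eq:claim}.

We now use Lemma \ref{lem:extension} twice; each time, assumption (ii) follows from \eqref{eq:claim}. First apply it on the vertex set $B$, to $N[B]=X[B]$ and $\cU=\{W\subset B:|W|\geq m\}$, with $m$ in the role of $k$. We obtain $\sigma'\in N[B]$ with $\sigma\subset\sigma'$ and $|B\setminus\sigma'|\leq m-1$.

Next apply it on $V$, to $N\subset X$, the simplex $\sigma'$ and $\cU=\{W:\rho(W)\geq k\}$. Here the degree $j=d-1$ is needed only when $|W|\geq d+k\geq d+m$. We obtain $\tau\in X$ with $\sigma'\subset\tau$ and $\rho(V\setminus\tau)\leq k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
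Let $t=d+m-k$. By \eqref{eq:params}, the rank of $M^t$ is $\min\{|V|,r+t\}\geq d+m$. So each set in $M^t$ of size at most $d$ lies in some $U\in M^t$ of size $d+m$. Hence (H) gives both assumptions of Proposition \ref{prop:general}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:loss}]
We apply Proposition \ref{prop:general} with the parameters
\[
 m'=m+d(m-2),\qquad k'=k+d(m-2).
\]
They give the same value $t=d+m-k$. Assumption (a) follows from (S) as in the previous proof.

For (b), let $U\in M^t$ have size $d+m'$. It suffices to show that $U$ satisfies (C). Let $A\subset U$ be a non-simplex of size $d+1$. Every subset of $U$ of size $d+m$ lies in $M^t$, and so satisfies (S). Hence, for each $a\in A$, at most $m-1$ vertices of $U$ extend $A\setminus\{a\}$ to a non-simplex. One of them is $a$, so at most $m-2$ lie in $U\setminus A$. Since
\[
 |U\setminus A|=m'-1=(d+1)(m-2)+1,
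\]
some $v\in U\setminus A$ satisfies $(A\setminus\{a\})\cup\{v\}\in X$ for all $a\in A$.
\end{proof}

\subsection{Sharpness}

\begin{lemma}\label{lem:double}
Let $Z$ be a $d$-Leray complex on $[r]$ that contains all $d$-element sets. Let $A\subset[r]$ be a set of size $d+1$ such that no non-zero multiple of $\partial A$ is a boundary in $Z$. Put
\[
 V=[r]\times[2],\qquad \sigma=A\times\{1\},\qquad X=Z\langle2\rangle\cup\{\sigma\},
\]
and let $M$ be the partition matroid with classes $\{i\}\times[2]$. Then $X$ is $d$-Leray, $\sigma$ is an independent maximal simplex of $X$, and $\rho(V\setminus\sigma)=r$.
\end{lemma}
\begin{proof}
All proper subsets of $\sigma$ lie in $Z\langle2\rangle$, and $A\notin Z$. So $X$ is a complex in which $\sigma$ is maximal. A $d$-cycle of $X$ involving $\sigma$ would show, after projection, that a non-zero multiple of $\partial A$ bounds in $Z$. Hence all cycles of $X$ of dimension at least $d$ lie in $Z\langle2\rangle$, and $X$ is $d$-Leray by Lemma \ref{lem:blowup}(a). Finally, $\sigma$ is rainbow and $V\setminus\sigma$ meets every color class.
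\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Add to $Z$ all sets of size at most $d$. The result is still $d$-Leray. It still violates (H), because a newly added $d$-element set is a maximal simplex and so violates (S). Hence some $\partial A$ is non-zero in its $(d-1)$-st homology, and Lemma \ref{lem:double} applies with $r=d+m$. The only simplex containing $\sigma$ is $\sigma$ itself, and $\rho(V\setminus\sigma)=k$.
\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{thm:loss}]
Let $m\geq3$ and $r=(d+1)(m-1)$, so that $r\geq m+d=k$. Split $[r]$ into $d+1$ parts of size $m-1$, and let $Z$ consist of the sets that miss at least one part. This is a blow-up of the boundary of a $d$-simplex. By Lemma \ref{lem:blowup}(a), $Z$ is $d$-Leray, and $\Ht_{d-1}(Z)\cong\Bbbk$ is generated by $\partial A$, where $A$ has one vertex in each part.

The vertices that extend a given $d$-element set to a non-simplex of $Z$ all lie in one part. So every set of $d+m$ vertices of $Z$ satisfies (S). The same is then true of every rainbow set of size $d+m$ in the complex $X$ of Lemma \ref{lem:double}. The only simplex containing $\sigma$ is $\sigma$ itself, and
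\[
 \rho(V\setminus\sigma)=(d+1)(m-1)=k-1+d(m-2).\qedhere
\]
\end{proof}

\section{Counting minimal cycles}\label{sec:cycles}

Let $q\in\{1,2\}$, $2\leq c\leq d+1$ and $r=d+1+c$. Let $\Sigma$ be the complex of rainbow sets on $r$ color classes of size $q$. Thus $\Sigma$ is a simplex for $q=1$, and the boundary of a cross-polytope for $q=2$. A set of $d$-simplices of $\Sigma$ is a \emph{circuit} if, over some field, it is minimal among the supports of non-zero $d$-cycles.

The proof of the next lemma adapts several known ideas. Filling a cycle by coning from a well chosen vertex, and then counting connected sets, follows Meshulam and Wallach \cite{MW}; see also Gromov \cite{Gro}. Locating a connected set through a sparse subset is in the style of Sapozhenko \cite{Sap}. Bounding the number of relevant primes follows Hoffman, Kahle and Paquette \cite{HKP}. We need the estimate to be uniform in the dimension.

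\begin{lemma}\label{lem:count}
There is an absolute constant $K$ such that every $d$-simplex of $\Sigma$ lies in at most $r^{Kcs/r}$ circuits of size $s$.
\end{lemma}

\begin{proof}
Fix a $d$-simplex $A$. Let $z$ be a $d$-cycle of minimal support over a field $\mathbb{F}$, with $A\in\supp z$ and $|z|=s$. Put $u=cs/r$. Since $s\geq d+2>r/2$ and $c\geq2$, we have
\[
 1\leq \frac{s}{d+2}\leq u.
\]
We describe $\supp z$ by data that can be chosen in $r^{O(u)}$ ways, where all implicit constants are absolute.

\emph{Step 1: $z$ is a combination of few standard cycles.} Let $z_0=z$. Suppose that $z_i$ is a non-zero $(d-i)$-cycle using only a given set of $r-i$ colors. Each of its simplices misses exactly $c$ of these colors. So one of the colors is missed by at most $c|z_i|/(r-i)$ simplices. Denote the vertices of this color by $v_i,w_i$, and write
\[
 z_i=y_i+v_i*z_i'+w_i*z_{i+1},
\]
where $y_i,z'_i,z_{i+1}$ do not use this color. We name the two vertices so that $|z_{i+1}|\leq|z_i'|$. If $q=1$, the last term is absent and we set $z_{i+1}=0$. From $\partial z_i=0$ we get $\partial z_{i+1}=0$ and $z_i'=-\partial y_i-z_{i+1}$. Hence
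\begin{equation}\label{eq:recursion}
 z_i=\partial(v_i*y_i)+(w_i-v_i)*z_{i+1}.
\end{equation}
Let $h$ be the first index with $z_h=0$. Then $1\leq h\leq d+2$, and for $i<h$,
\[
 |z_i|\leq \frac{s}{2^i},\qquad |y_i|\leq\frac{cs}{2^i(r-i)}\leq\frac{(i+1)u}{2^i}.
\]
The last inequality uses $(i+1)(r-i)\geq r$. Moreover,
\[
 s\geq2^{h-1}|z_{h-1}|\geq 2^{h-1}(d+3-h)\geq \frac{2^{h-1}}{h}(d+2)\geq\frac h3(d+2).
\]
So $h\leq3u$, and there are $r^{O(u)}$ possibilities for the list $(v_0,\ldots,v_{h-1})$.

For $i<h$ and $\eta\in\supp y_i$, put
\[
 g_\eta=(w_0-v_0)*\cdots*(w_{i-1}-v_{i-1})*\partial(v_i*\eta),\qquad A_\eta=\{w_0,\ldots,w_{i-1}\}\cup\eta.
\]
Then $A_\eta\in\supp z$, and $g_\eta$ is an integral $d$-cycle with $2^i(d+2-i)$ non-zero coefficients, all equal to $\pm1$. By \eqref{eq:recursion}, $z$ lies in the $\mathbb{F}$-span of the cycles $g_\eta$. Let $S$ be the set of all the $A_\eta$, and let $\Omega$ be the union of the supports of the $g_\eta$. Then
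\[
 |S|\leq u\sum_{i\geq0}\frac{i+1}{2^i}=4u,\qquad |\Omega|\leq\sum_{i<h}cs\,\frac{d+2-i}{r-i}\leq ur^2.
\]
The list $(v_0,\ldots,v_{h-1})$ and the set $S$ determine the cycles $g_\eta$ up to sign, because $i$ is the first index for which $A_\eta$ misses the color of $v_i$.

\emph{Step 2: there are $r^{O(u)}$ possibilities for $S$.} Let $G$ be the graph on the $d$-simplices of $\Sigma$ in which two simplices are adjacent if they share a $(d-1)$-simplex. Its degrees are at most $(d+1)(2c+1)\leq r^2$. The subgraph $G_z$ induced on $\supp z$ has minimum degree at least $d+1$, since $z$ is a cycle. It is connected, by the minimality of $z$.

Let $R\subset\supp z$ be a maximal set containing $A$ whose members are at pairwise distance at least $3$ in $G_z$. Their closed neighborhoods in $G_z$ are disjoint, so $|R|\leq s/(d+2)\leq u$. Every vertex of $G_z$ is within distance $2$ of $R$. It follows that $R\cup S$ is connected in the graph $G^5$, in which two simplices are joined if their distance in $G$ is at most $5$.

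The degrees in $G^5$ are at most $r^{11}$. A connected set of size $a$ containing $A$ is the vertex set of a walk of length $2a-2$ starting at $A$. Since $|R\cup S|\leq5u$, there are $r^{O(u)}$ possibilities for $R\cup S$. Each gives at most $2^{5u}$ possibilities for $S$.

\emph{Step 3: given the cycles $g_\eta$, there are $r^{O(u)}$ possibilities for $\supp z$.} Choose among the $g_\eta$ a basis $g_1,\ldots,g_j$ of their $\mathbb{F}$-span. There are at most $2^{4u}$ possibilities for this subset. Let $\Gamma$ be the integer matrix with rows indexed by $\Omega$ and columns $g_1,\ldots,g_j$.

By minimality, every cycle over $\mathbb{F}$ supported in $\supp z$ is a multiple of $z$. So the rows indexed by $\Omega\setminus\supp z$ have rank $j-1$ over $\mathbb{F}$. Choose $j-1$ of them that are independent over $\mathbb{F}$. The number of possibilities for this choice is at most
\[
 \sum_{a\leq4u}\binom{|\Omega|}{a}\leq r^{8u}(1+r^{-2})^{|\Omega|}\leq r^{8u}e^u.
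\]
For $A'\in\Omega$, let $g(A')\in\ZZ$ be the determinant formed by the chosen rows and the row of $A'$. Expanding along the last row, we see that $g$ is an integer combination of $g_1,\ldots,g_j$. Over $\mathbb{F}$, its coefficient vector is non-zero and is annihilated by the chosen rows. Hence the image of $g$ over $\mathbb{F}$ is a non-zero multiple of $z$.

Thus $\supp z$ is determined by $g$ and the characteristic of $\mathbb{F}$. The entries of $\Gamma$ are $0$ and $\pm1$, so $|g(A')|\leq j!\leq2^{j^2}$. Therefore at most $|\Omega|j^2\leq16u^3r^2$ primes divide a non-zero entry of $g$, and all other characteristics give the same support. This leaves $r^{O(u)}$ possibilities.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

We first show that all $d$-cycles of $\Sigma$ can be destroyed by deleting few $d$-simplices around each $(d-1)$-simplex.

\begin{proposition}\label{prop:random}
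There is an absolute constant $\alpha>0$ such that the following holds for all sufficiently large $d$. Let $q\in\{1,2\}$, and let $\ell,c$ be integers with
\[
 2\leq\ell\leq d^{3/4},\qquad 2\leq c\leq\alpha\sqrt{\frac{\ell}{\ln d}}\;d^{\frac12-\frac1{2\ell}}.
\]
Let $\Sigma$ be as in Section \ref{sec:cycles}. Then there is a set $E$ of $d$-simplices of $\Sigma$ such that each $(d-1)$-simplex lies in at most $\ell$ members of $E$, and the complex $Y$ obtained by deleting $E$ from the $d$-skeleton of $\Sigma$ is $d$-Leray over $\ZZ$ and over every field.
\end{proposition}

\begin{proof}
Take $K\geq5$ as in Lemma \ref{lem:count}, and set
\[
 \alpha=(192eK)^{-1/2},\qquad r=d+1+c,\qquad p=\frac{4Kc\ln r}{r}.
\]
Since $c\leq d^{7/8}$, for large $d$ we have $1/r\leq p\leq1/4$ and $\ln r\leq2\ln d$. Include each $d$-simplex in $E$ independently with probability $p$. We consider two kinds of bad events, and give each a weight $x$.
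\begin{itemize}
\item A given circuit of size $s$ is disjoint from $E$. The probability is at most $e^{-ps}$, and the weight is $e^{-ps/2}$.
\item A given set of $\ell+1$ $d$-simplices with a common $(d-1)$-simplex is contained in $E$. The probability is $p^{\ell+1}$, and the weight is $(2p)^{\ell+1}$.
\end{itemize}

Fix a $d$-simplex $A$. By Lemma \ref{lem:count}, it lies in at most $e^{ps/4}$ circuits of size $s$, and every circuit has size more than $r/2$. So the events of the first kind that involve $A$ have total weight at most
\[
 \sum_{s>r/2}e^{-ps/4}\leq\frac8p\,e^{-pr/8}=\frac8p\,r^{-Kc/2}\leq\frac{8}{pr^5}\leq\frac p8.
\]
The number of events of the second kind that involve $A$ is at most $(d+1)\binom{2c+1}{\ell}\leq r(3ec/\ell)^\ell$. By the bound on $c$,
\[
 \frac{6ecp}{\ell}=\frac{24eKc^2\ln r}{\ell r}\leq48eK\alpha^2\,\frac{d^{1-1/\ell}}{r}\leq\frac14r^{-1/\ell}.
\]
So their total weight is at most $2pr(6ecp/\ell)^\ell\leq2p\cdot4^{-\ell}\leq p/8$.

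Thus the events involving any one simplex have total weight at most $p/4$. Recall that $1-x\geq e^{-2x}$ for $0\leq x\leq1/2$. For an event involving $a$ simplices, the product in Lemma \ref{lem:LLL} is therefore at least $e^{-pa/2}$. The assumption of that lemma holds, because
\[
 e^{-ps/2}\cdot e^{-ps/2}=e^{-ps}\qquad\text{and}\qquad(2p)^{\ell+1}e^{-p(\ell+1)/2}\geq p^{\ell+1}.
\]
Choose $E$ for which no bad event occurs. Then $Y$ contains no circuit. So it has no non-zero $d$-cycle over any field, and hence none over $\ZZ$. Since $\dim Y\leq d$, it is $d$-Leray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(i) Let $d$ be large, and set
\[
 \ell=\min\{m-1,\lceil\ln d\rceil\},\qquad c=\left\lfloor\alpha\sqrt{\frac{\ell}{\ln d}}\;d^{\frac12-\frac1{2\ell}}\right\rfloor,\qquad b=\left\lfloor\frac{m-1}{\ell}\right\rfloor.
\]
Then $\ell\geq2$, $c\geq2$ and $b\geq (m-1)/(2\ell)\geq m/(3\ell)$. Take $Y$ from Proposition \ref{prop:random} with $q=1$. By Lemma \ref{lem:blowup}, the complex $Y\langle b\rangle$ is $d$-Leray and satisfies (S) on all sets of size $d+m$. The number of vertices missed by each of its simplices is at least
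\[
 bc\geq\frac{\alpha m}{6}\cdot\frac{d^{\frac12-\frac1{2\ell}}}{\sqrt{\ell\ln d}}.
\]
The claim follows, since $\ell\leq2\ln d$ and $d^{-1/(2\ell)}\geq e^{-1/2}d^{-1/(2m-2)}$.

(ii) Let $D$ be the $(d-2)$-fold suspension of a triangulated dunce hat. It is a contractible pure $d$-dimensional complex in which every $(d-1)$-simplex lies in at least two $d$-simplices. Let $\mathcal{F}$ be the $d$-uniform hypergraph formed by its $(d-1)$-simplices.

We use the following theorem of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. For large $n$, the $d$-element subsets of $[n]$ can be partitioned into copies of $\mathcal{F}$, provided that for each $0\leq i<d$ the number $\binom{n-i}{d-i}$ is divisible by the greatest common divisor $a_i$ of the degrees of $i$-element sets in $\mathcal{F}$. These conditions hold when $n\equiv d-1$ modulo $d!\,a_0\cdots a_{d-1}$.

Fix such a partition with $n\geq d+3$, and let $Y$ be the union of the corresponding copies of $D$. Distinct copies share no $(d-1)$-simplex. So a $d$-cycle of $Y$, with any coefficients, restricts to a $d$-cycle on each copy, and must be zero. Hence $Y$ is $d$-Leray. Every $d$-element set belongs to $Y$ and lies in at most $\ell=n-d-2$ non-simplices of size $d+1$.

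Apply Lemma \ref{lem:blowup} with $c=\ell+1$ and $b=\lfloor(m-1)/\ell\rfloor$. The complex $Y\langle b\rangle$ satisfies (S) on all sets of size $d+m$, and each of its simplices misses at least $b(\ell+1)$ vertices. For large $m$, this is at least $(1+\frac1{2\ell})m$.

(iii) Apply Proposition \ref{prop:random} with $q=2$ and $c=\ell=m-1$, so that $r=d+m$. The required bound on $c$ reads $\ell\leq\alpha^2d^{1-1/\ell}/\ln d$. It holds for large $d$: the right-hand side is at least $\alpha^2\sqrt d/\ln d$ if $2\leq\ell\leq\ln d$, and at least $\alpha^2d/(e\ln d)$ if $\ell\geq\ln d$.

Let $U$ have one vertex of each color. A $d$-element subset of $U$ has $m$ extensions by one vertex inside $U$, and at most $m-1$ of them belong to $E$. So $U$ satisfies (S) in $Y$. All simplices of $Y$ are rainbow, so no color class is a simplex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
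The positive cases follow from \cite{KL}. For $m\leq2$, conditions (S) and (C) coincide, and Theorem \ref{thm:KLleray} applies. For $d=1$, Theorem \ref{thm:KLcoll} applies, since $1$-Leray complexes are clique complexes of chordal graphs and hence are $1$-collapsible \cite{Weg}.

For the negative cases, we use the free matroid with parts (i) and (ii) of Theorem \ref{thm:counter}, and the partition matroid with part (iii). Let $d$ be larger than a suitable absolute constant. For every $m\geq3$, the bound in (i) is at least $m$, so the conjecture fails for $k=m$. If $m>d^{3/4}$, that bound is at least $\beta md^{1/3}/\ln d\geq m+d$, so the conjecture also fails for $k=m+d$. If $m\leq d^{3/4}$, the case $k=m+d$ is given by (iii), where $\rho(V\setminus\tau)=d+m$ for every simplex $\tau$.

For each of the finitely many remaining values $d\geq2$, part (ii) disproves the conjecture for every $m\leq k\leq m+d$, once $m$ is large enough that it applies and $\varepsilon_dm\geq d$. All these examples have $r\geq d+m$, so they satisfy \eqref{eq:params}.
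\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

It remains to find the correct bound in Conjecture \ref{conj}. This is open already for the free matroid. There, when no simplex is prescribed, the loss in Theorem \ref{thm:loss} can be halved.

\begin{proposition}\label{prop:half}
Let $m\geq2$, and let $X$ be a $d$-Leray complex on at least $d+m$ vertices in which every set of size $d+m$ satisfies \textup{(S)}. Then some simplex of $X$ misses at most $m-1+\lfloor d(m-2)/2\rfloor$ vertices.
\end{proposition}
\begin{proof}
Replacing $\ZZ$ by $\mathbb{Q}$ if necessary, we may assume that $\Bbbk$ is a field. Let $c=\min_{\tau\in X}|V\setminus\tau|$, and assume that $c\geq1$. All minimal non-simplices of $X$ have size $d+1$, and the Leray property says that the Stanley--Reisner ideal of $X$ has a linear resolution. By the Eagon--Reiner theorem \cite{ER}, the Alexander dual $Y=\{V\setminus A:A\notin X\}$ is Cohen--Macaulay. So its $h$-vector is non-negative \cite{Sta}.

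The facets of $Y$ have size $|V|-d-1$, and $Y$ contains all sets of size $c-1$. Hence $h_i=\binom{d+i}{i}$ for $i<c$, and
\[
 \frac{\sum_iih_i}{\sum_ih_i}\geq\frac{\sum_{i<c}i\binom{d+i}{i}}{\sum_{i<c}\binom{d+i}{i}}=\frac{(d+1)(c-1)}{d+2}.
\]
Here $\sum_ih_i$ is the number $f$ of facets. Also $\sum_iih_i=\sum_R(\deg R-1)$, where $R$ runs over the faces of codimension one and $\deg R$ counts the facets containing $R$. This is at most the number of pairs of adjacent facets, that is, of pairs of minimal non-simplices of $X$ with $d$ common vertices. By (S), there are at most $f(d+1)(m-2)/2$ such pairs. Therefore $c-1\leq(d+2)(m-2)/2$.
\end{proof}

The six-vertex projective plane attains this bound for $d=2$ and $m=3$. For large $d$ and $m\geq\ln d$, a factor of order $\sqrt d\ln d$ separates it from Theorem \ref{thm:counter}(i).

Blow-ups of $d$-dimensional complexes cannot raise the exponent $1/2$ in that theorem. Indeed, a $d$-Leray complex of dimension $d$ on $d+1+c$ vertices has at most $\binom{d+c}{d}$ $d$-simplices, and so at least $\binom{d+c}{d+1}$ non-simplices of size $d+1$. If each $d$-element set lies in at most $\ell$ of them, double counting gives $c(c+1)\leq\ell(d+c+1)$, and hence $c\leq\ell+\sqrt{\ell d}$. So, for $q=1$ and $\ell\geq\ln d$, Proposition \ref{prop:random} is optimal up to a factor of order $\sqrt{\ln d}$. We do not know whether the bound in Proposition \ref{prop:half} can be replaced by $O(m\sqrt d)$ for all $d$-Leray complexes.

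\end{document}
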